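\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Higher Convexity and van der Corput's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradshaw, Hanson and Rudnev on the number of solutions to
$$a_1+\dots+a_k=a_1'+\dots+a_k',\qquad k=2^s,$$
in $s$-convex and near-convex sets, with the full dependence on the doubling constants. Rich sums, lucky pairs and dyadic summation are replaced by one inequality of van der Corput type for a single exponential sum.

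As a separate application of the same set-up, we show that for $k\geq 2^{s+1}-1$ an $s$-convex set of size $N$ gives $O(N^{2k-s-1+\eps})$ solutions. This is best possible up to the $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A$ is a set of $N$ reals. One can test how much $A$ resembles an arithmetic progression by counting coincidences between sums of its elements.

\begin{define}
For finite sets $A_1,\dots,A_k\subset\R$, let $T(A_1,\dots,A_k)$ be the number of solutions to
\[ a_1+\dots+a_k=a_1'+\dots+a_k',\qquad a_i,a_i'\in A_i. \]
When every $A_i$ equals $A$, this number is denoted by $T_k(A)$.
\end{define}

Fixing all variables but one gives $T_k(A)\leq N^{2k-1}$, which is the right order for a progression. Convexity forces a power saving. Throughout, ``monotone'' is meant in the strict sense. A function $f\in C^s$ on an interval is \emph{$s$-convex} if $f,f',\dots,f^{(s)}$ are monotone. A finite sequence is \emph{$s$-convex} if it and its first $s$ sequences of consecutive differences are monotone, and a set is \emph{$s$-convex} if its increasing enumeration is.

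Konyagin \cite{Konyagin} and Garaev \cite{Garaev} proved that $T_2(A)\ll N^{5/2}$ for $1$-convex sets. Hanson, Roche-Newton and Rudnev \cite{HRR} showed that $s$-convex sets satisfy
\begin{equation}\label{eq:HRR}
|2^sA-(2^s-1)A|\gg_s N^{s+1}.
\end{equation}
The corresponding energy estimate is the main result of \cite{BHR}, where it is Theorem 1.4. (We use the numbering of the arXiv version.)

\begin{thm}[Bradshaw--Hanson--Rudnev]\label{thm:BHR}
Let $s\geq0$, $k=2^s$ and $\alpha_s=\sum_{j=1}^sj2^{-j}$. For $1\leq i\leq k$, let $A_i=f_i(B_i)$, where $f_i$ is an $s$-convex function, $|B_i|=N$ and $|B_i+B_i-B_i|=K_iN$. Then
\[ T(A_1,\dots,A_k)\ll_s\Bigl(\prod_{i=1}^kK_i^{2-(2+2s-2\alpha_s)2^{-s}}\Bigr)N^{2^{s+1}-1-s+\alpha_s}. \]
\end{thm}

The same bound for $s$-convex sets, without the $K_i$, is proved separately in \cite[Theorem 1.2]{BHR}. The following definition lets us treat both at once.

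\begin{define}
Let $B\subset\R$ be finite. We say that $f:B\to\R$ is \emph{$s$-convex on $B$} if it is monotone and, in case $s\geq1$, for every $h>0$ the function
\[ \Delta_hf(b):=f(b+h)-f(b) \]
is $(s-1)$-convex on $B\cap(B-h)$.
\end{define}

Our purpose is to give a simple proof of Theorem \ref{thm:BHR}, in the following explicit form.

\begin{thm}\label{thm:main}
Define $\sigma_0=1$ and $\sigma_s=1+(1-2^{-s})\sigma_{s-1}$. Let $k=2^s$ and $N,K_1,\dots,K_k\geq1$. Suppose that $|B_i|\leq N$, that $|B_i+B_i-B_i|\leq K_iN$, and that $f_i$ is $s$-convex on $B_i$. Then the sets $A_i=f_i(B_i)$ satisfy
\[ T(A_1,\dots,A_k)\leq(144N)^k\prod_{i=1}^k(K_i^2N)^{1-\sigma_s/k}. \]
\end{thm}

Since $\sigma_{s-1}\leq s$, we have $\sigma_s\geq\sigma_{s-1}+1-s2^{-s}$, and so $\sigma_s\geq s+1-\alpha_s$. Replacing $\sigma_s$ by $s+1-\alpha_s$ gives exactly the exponents of Theorem \ref{thm:BHR}. That this last step loses a little was already observed in \cite{BHR}.

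The proof in \cite{BHR} extends Garaev's method. It sorts the sums by their number $r$ of representations, builds a grid in $\R^k$ for each $r$, and finds ``lucky pairs'' of representations sharing a cell. This bounds the number of $r$-rich sums, and the bounds are summed dyadically above an optimised threshold. Solutions with some $a_i=a_i'$ are treated apart, and all $k$ sets and doubling constants are carried through the induction.

We never estimate the number of rich sums. Each step of our induction takes one exponential sum, cuts it into blocks once, and applies the Cauchy--Schwarz and triangle inequalities. The terms with $a_i=a_i'$ become a constant term and need no separate argument. We keep three ideas from \cite{BHR}: induction on $s$ by differencing, the covering of a grid by diagonals \cite[Lemma 3.1]{BHR}, and the squeezing of differences into $B+B-B$ \cite[Lemma 5.1]{BHR} (compare \cite{RSSS,HRR}). Everything is proved below. The models for our argument are van der Corput's inequality \cite{GK} and Hua's lemma \cite[Lemma 2.5]{Vaughan}.

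\medskip
The same set-up, with one classical theorem of Fourier analysis, also removes the loss $\alpha_s$ once there are as many summands as in \eqref{eq:HRR}. This is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:long}
Let $s\geq0$, $k\geq2^{s+1}-1$, $\eps>0$ and $N,K\geq1$. If $|B|\leq N$, $|B+B-B|\leq KN$ and $f$ is $s$-convex on $B$, then
\[ T_k(f(B))\ll_{s,\eps}K^{2^{s+2}-2s-4}N^{2k-s-1+\eps}. \]
\end{thm}

The exponent $2k-s-1$ cannot be lowered, because the $k$-fold sums from $\{1^{s+1},\dots,N^{s+1}\}$ take at most $kN^{s+1}$ values. Mudgal \cite{Mudgal} approached this exponent as $k\to\infty$, using the Balog--Szemer\'edi--Gowers theorem. The case $s=1$, with a better dependence on the doubling, is due to Cushman, Demeter and Wu \cite[Corollary 4.1]{CDW}. For $s\geq2$ the result appears to be new.

\begin{notation}
We write $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$. The notation $X\ll Y$ means $X\leq CY$, with subscripts showing what the constant $C$ may depend on.
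\end{notation}

\subsection{Organisation of this paper}
Section \ref{prelims} expresses energies as mean values and compares the notions of convexity. Section \ref{methods} proves the key inequality, Proposition \ref{prop:vdc}. In Section \ref{proof} we iterate it, which completes the proof of Theorems \ref{thm:BHR} and \ref{thm:main}. Section \ref{applications} contains the application to longer sums.

\section{Preliminaries and Notation}\label{prelims}

For a finite sum $P(\theta)=\sum_xc_xe(x\theta)$ with real frequencies $x$, put
\[ \int P:=\lim_{R\to\infty}\frac1R\int_0^RP(\theta)\,d\theta=c_0, \]
and for even $p$ put $\|P\|_p:=(\int|P|^p)^{1/p}$. H\"older's inequality and the triangle inequality hold for each $R$, and hence in the limit. Sums with no frequency in common are orthogonal. Writing $F_A(\theta)=\sum_{a\in A}e(a\theta)$, we have the standard bound
\begin{equation}\label{eq:holder}
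T(A_1,\dots,A_k)=\int\prod_{i=1}^k|F_{A_i}|^2\leq\prod_{i=1}^k\|F_{A_i}\|_{2k}^2 .
\end{equation}
It is therefore enough to consider one set at a time.

By induction on $s$, a function that is $s$-convex on $B$ is $s$-convex on every subset of $B$. The next lemma, a form of \cite[Lemma 2.1]{BHR}, shows that Theorem \ref{thm:main} covers both $s$-convex functions and $s$-convex sets. For the latter, take $B_i=[|A_i|]$ and $K_i=3$.

\begin{lem}
An $s$-convex function is $s$-convex on each finite subset of its domain. An $s$-convex sequence $(a_i)_{i\leq N}$ is $s$-convex on $[N]$.
\end{lem}

\begin{proof}
For $0\leq j<s$, the function $(\Delta_hf)^{(j)}(x)=\int_0^hf^{(j+1)}(x+u)\,du$ is monotone. So $\Delta_hf$ is an $(s-1)$-convex function, and we conclude by induction. For sequences only integers $h$ matter, and we use $\Delta_1^j\Delta_ha_i=\sum_{u=0}^{h-1}\Delta_1^{j+1}a_{i+u}$ in the same way.
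\end{proof}

\section{Methods}\label{methods}

In this section $N,K\geq1$, the set $B$ satisfies $|B|\leq N$ and $|B+B-B|\leq KN$, and $f:B\to\R$ is monotone. A \emph{partition into blocks} is a partition $B=C_1\cup\dots\cup C_M$ in which every element of $C_i$ is less than every element of $C_j$ whenever $i<j$. Empty blocks are allowed. Given such a partition, set
\[ F(\theta)=\sum_{b\in B}e(f(b)\theta),\qquad F_j(\theta)=\sum_{b\in C_j}e(f(b)\theta),\qquad S=\sum_{j=1}^M|F_j|^2. \]

Van der Corput's method starts from the pointwise bound $|F|^2\leq MS$. On average, monotonicity improves it by a factor of about $M^{1/k}$. This is the source of the saving in Theorem \ref{thm:main}.

\begin{lem}\label{lem:orth}
For every $k\geq1$ and every partition into $M$ blocks,
\[ \int|F|^{2k}\leq kM^{k-1}\int S^k. \]
\end{lem}

\begin{proof}
For $J=(j_1,\dots,j_k)\in[M]^k$ let $F_J=F_{j_1}\cdots F_{j_k}$, so that $F^k=\sum_JF_J$ and $S^k=\sum_J|F_J|^2$. Split $[M]^k$ into diagonals $D$, the classes modulo $(1,\dots,1)$. Each contains a point with a coordinate equal to $1$, so there are at most $kM^{k-1}$ of them. Moving along a diagonal moves all $k$ blocks in the same direction. As $f$ is monotone, the $F_J$ with $J\in D$ have disjoint sets of frequencies, and so are orthogonal. By Cauchy--Schwarz,
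\[ \int|F^k|^2\leq kM^{k-1}\sum_D\int\Bigl|\sum_{J\in D}F_J\Bigr|^2=kM^{k-1}\sum_J\int|F_J|^2.\qedhere \]
\end{proof}

Next we expand $S$. Let $H$ be the set of positive differences $b'-b$ with $b$ and $b'$ in a common block. Then
\begin{equation}\label{eq:expand}
S=|B|+\sum_{h\in H}\bigl(G_h+\overline{G_h}\bigr),\qquad G_h(\theta):=\sum_{b\in B^{(h)}}e\bigl(\Delta_hf(b)\,\theta\bigr),
\end{equation}
where $B^{(h)}\subset B\cap(B-h)$ consists of those $b$ for which $b$ and $b+h$ share a block. Small doubling allows us to keep $H$ small.

\begin{lem}\label{lem:blocks}
For every integer $M\geq1$ there is a partition into $M$ blocks with $|H|\leq KN/M$.
\end{lem}

\begin{proof}
Cut the set $B+B-B$, which contains $B$, into $M$ runs of consecutive elements, each of size less than $KN/M+1$. Let the blocks be the intersections of these runs with $B$. If $H$ is nonempty, write $\max H=b'-b$ with $b,b'$ in one run. Then $b$ and the elements of $b+H$ are $|H|+1$ members of $B+B-B$ lying in $[b,b']$, and hence in that run.
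\end{proof}

Take $k$-th roots in Lemma \ref{lem:orth}, using $k^{1/k}\leq2$, and apply the triangle inequality to \eqref{eq:expand}. This proves the inequality that we shall iterate. (A maximum over the empty set is $0$.)

\begin{prop}\label{prop:vdc}
Let $k\geq2$ be even and let $M\geq1$ be an integer. For the partition of Lemma \ref{lem:blocks},
\[ \|F\|_{2k}^2\leq2M^{1-1/k}\Bigl(N+\frac{2KN}{M}\max_{h\in H}\|G_h\|_k\Bigr). \]
\end{prop}

\begin{rmk}
For a $1$-convex set we have $\|G_h\|_2\leq N^{1/2}$. Taking $k=2$ and $M=\lceil N^{1/2}\rceil$ gives the Konyagin--Garaev bound $T_2(A)\ll N^{5/2}$.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{proof}

\begin{proof}
Fix $N,K\geq1$ and put $Q=K^2N$. We claim that if $|B|\leq N$, $|B+B-B|\leq KN$ and $f$ is $s$-convex on $B$, then
\begin{equation}\label{eq:claim}
K\|F\|_{2k}\leq12\,Q^{1-\sigma_s/(2k)},\qquad k=2^s.
\end{equation}
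This says that $\|F\|_{2k}^2\leq144NQ^{1-\sigma_s/k}$, so the theorem follows from it by \eqref{eq:holder}.

We use induction on $s$. For $s=0$ the function $f$ is injective, so $K\|F\|_2=K|B|^{1/2}\leq Q^{1/2}$.

For $s\geq1$, let $X=12\,Q^{1-\sigma_{s-1}/k}$, and note that $X\geq1$ because $\sigma_{s-1}\leq s\leq k$. We apply Proposition \ref{prop:vdc} with $M=\lceil X\rceil\leq2X$. Each $B^{(h)}$ is a subset of $B$, so it obeys the same two size bounds, and $\Delta_hf$ is $(s-1)$-convex on it. The induction hypothesis gives $K\|G_h\|_k\leq X\leq M$. The bracket in the proposition is therefore at most $3N$, and
\[ K^2\|F\|_{2k}^2\leq12\,QX^{1-1/k}\leq144\,Q^{1+(1-1/k)(1-\sigma_{s-1}/k)}=144\,Q^{2-\sigma_s/k}. \]
This is \eqref{eq:claim}.
\end{proof}

\section{An application to longer sums}\label{applications}

The proof above uses one value of $M$ for all $\theta$. To obtain Theorem \ref{thm:long} we let $M$ depend on the size of $|F(\theta)|$, and we split $F$ according to the size of $S$. The splitting is that of the Marcinkiewicz interpolation theorem, and is similar in spirit to the high--low method \cite{GMW}. Blocks, orthogonality and Fourier projections also appear in \cite{CDW}.

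For $g\in L^1[0,1]$ and a finite interval $I$ of integers, let $P_Ig(\theta)=\sum_{n\in I}\hat g(n)e(n\theta)$. We use the vector-valued form of M.~Riesz's theorem \cite[Chapter XV, \S2]{Zygmund}. It states that for $1<q<\infty$, any finite intervals $I_1,\dots,I_M$ and any $g_1,\dots,g_M\in L^q[0,1]$,
\begin{equation}\label{eq:riesz}
\Bigl\|\Bigl(\sum_j|P_{I_j}g_j|^2\Bigr)^{1/2}\Bigr\|_q\ll_q\Bigl\|\Bigl(\sum_j|g_j|^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We may assume that $f$ takes integer values. Indeed, $s$-convexity on $B$ and the value of $T_k(f(B))$ depend only on whether finitely many integer combinations of values of $f$ are positive, negative or zero. These conditions are preserved by a $\Q$-linear map that sends a basis of the $\Q$-span of $f(B)$ to sufficiently close rationals, and we can then clear denominators. All mean values are now integrals over $[0,1]$.

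Let $L=KN$, $Q=K^2N$ and $p_s=2^{s+2}-2$. Implied constants may depend on $s$ and $\eps$. Since $|F|\leq N$, it suffices to show that for every $\eps>0$,
\begin{equation}\label{eq:long}
\int|F|^{p_s}\ll N^\eps L^{p_s}Q^{-s-1}.
\end{equation}
For $s=0$ this follows from $\int|F|^2\leq N$. Let $s\geq1$ and assume \eqref{eq:long} for $s-1$. Write $p=p_{s-1}$, so that $p_s=2p+2$, and set
\[ \Lambda=L^{2p+2}Q^{-s-1}=NL^{2p}Q^{-s}. \]
As $p\geq s$, we have $\Lambda\geq N^{p+1}$.

Let $0<\eps<1/2$ and $N^{1/2+\eps}\leq t\leq N$. Take the partition of Lemma \ref{lem:blocks} with $M=\lceil t^2N^{-1-2\eps}\rceil$, so that
\[ t^2N^{-2\eps}\leq MN\leq2t^2N^{-2\eps}. \]
Let $I_j$ be the smallest interval of integers containing $f(C_j)$. These intervals are disjoint, and $P_{I_j}F_j=F_j$. With $\Omega=\{\theta:S(\theta)>2N\}$, we therefore have $F=U+V$, where
\[ U=\sum_jP_{I_j}(F_j1_{\Omega^c}),\qquad V=\sum_jP_{I_j}(F_j1_\Omega). \]

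Put $q=(2p+2)/\eps$. By Cauchy--Schwarz and \eqref{eq:riesz},
\[ \|U\|_q\ll M^{1/2}\|S^{1/2}1_{\Omega^c}\|_q\ll(MN)^{1/2}\ll tN^{-\eps}. \]

On $\Omega$ the function $W=S-|B|$ satisfies $W>S/2>N$, so $S\leq2N^{1-p}W^p$ there. By \eqref{eq:expand}, Lemma \ref{lem:blocks} and the induction hypothesis, $\|W\|_p^p\ll(L/M)^pN^\eps L^pQ^{-s}$. Parseval's identity and the disjointness of the $I_j$ now give
\[ \|V\|_2^2\leq\int_\Omega S\leq2N^{1-p}\|W\|_p^p\ll N^\eps\Lambda(MN)^{-p}\ll N^{(2p+1)\eps}\Lambda t^{-2p}. \]

By Markov's inequality, applied to $|U|^q$ and $|V|^2$, the set where $|F|>t$ has measure
\[ \ll N^{-2p-2}+N^{(2p+1)\eps}\Lambda t^{-2p-2}\ll N^{(2p+1)\eps}\Lambda t^{-2p-2}. \]
Integrate this against $t^{2p+1}\,dt$ over $N^{1/2+\eps}\leq t\leq N$, and bound the contribution of smaller values of $|F|$ trivially. We obtain
\[ \int|F|^{2p+2}\ll N^{p+1+(2p+2)\eps}+N^{(2p+1)\eps}\Lambda\log N\ll N^{(2p+2)\eps}\Lambda. \]
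Since $\eps$ is arbitrary, \eqref{eq:long} follows.
\end{proof}

\begin{rmk}
For $s\geq1$, a function that is $s$-convex on $B$ is also $(s-1)$-convex on $B$, and $2^{s+1}=(1-2^{-s})p_{s-1}+2^{-s}p_s$. So \eqref{eq:long} and H\"older's inequality show that Theorem \ref{thm:main} holds with $s+2^{-s}$ in place of $\sigma_s$, at the cost of a factor $O_{s,\eps}(N^\eps)$. For $s\geq2$ this is larger than the saving $s+1-\alpha_s=s-1+(s+2)2^{-s}$ of Theorem \ref{thm:BHR}. For example, $2$-convex sets satisfy $T_4(A)\ll_\eps N^{23/4+\eps}$.
\end{rmk}

\end{document}
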